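\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title{Percolation up to the coverage threshold for random cutouts in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Remove from $\R^d$ the open balls of a Poisson process with the scale-invariant intensity $\lambda\omega_d^{-1}R^{-d-1}\,dy\,dR$, $0<R\le1$, where $\omega_d$ is the volume of the unit ball. The remaining vacant set is known to be empty exactly when $\lambda\ge d$. We show that the critical value of $\lambda$ at which it becomes totally disconnected is $(1-o(1))d$ as $d\to\infty$. More precisely, given $\alpha<1$ and $k\in\N$, for large $d$ and $\lambda\le\alpha d$ the vacant set almost surely contains an unbounded path and has topological dimension at least $k$. The proof deforms a curve through all scales while controlling the rate at which its distance from each ball fluctuates. An explicit choice of control uses asymptotically $\lambda$ of the $d$ available degrees of freedom.
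\end{abstract}

\section{Introduction}

The \emph{scale-invariant Boolean model}, also called the fractal ball model or the random cutout model, is one of the basic constructions of a random fractal in $\R^d$. Given $\lambda>0$, let $\Po_\lambda$ be a Poisson point process in $\R^d\times(0,1]$ with intensity measure
\begin{equation}\label{e:int}
\lambda\,\omega_d^{-1}R^{-d-1}\,dy\,dR,
\end{equation}
where $\omega_d$ is the volume of the unit ball. For each $(y,R)\in\Po_\lambda$, remove the open ball of radius $R$ centred at $y$. The closed set $\cV_\lambda$ that remains is the \emph{vacant set}. With this normalization, a given point escapes all balls of radius at least $r$ with probability $r^\lambda$.

The model goes back to Mandelbrot \cite{M72,M82}, and was studied in general dimensions by Z\"ahle \cite{Zahle}; see also \cite[Chapter 8]{MR}. It has two phase transitions. The first concerns \emph{coverage}, and is well understood. Almost surely $\cV_\lambda$ has Hausdorff dimension $d-\lambda$ if $\lambda<d$, and is empty if $\lambda\ge d$; see \cite{Zahle}, and \cite{BJT} for the critical case.

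The second concerns \emph{connectivity}. For $d\ge2$ there is a critical value $\lambda_c(d)>0$ below which $\cV_\lambda$ has connected components larger than a point, and above which it is totally disconnected. Broman and Camia \cite{BC} showed that nontrivial components persist at the critical value. Both transitions are studied for a related model of cylinders in \cite{BEMT}. Much less is known about where the second transition lies. Restriction to a plane and the formula for the Hausdorff dimension give
\[
\lambda_c(2)\le\lambda_c(d)\le d-1,
\]
and we are not aware of an earlier lower bound that tends to infinity with $d$.

We shall show that $\lambda_c(d)/d\to1$. Thus in high dimensions the two transitions coincide to first order, and the vacant set percolates even when its Hausdorff dimension is an arbitrarily small fixed fraction of $d$. The corresponding statement for Mandelbrot's fractal percolation on a grid is false (see Remark \ref{r:grid}).

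Several related problems have been considered in high dimensions. For balls of equal radius, Penrose \cite{P96} found the asymptotics of the percolation threshold of the \emph{covered} region. The vacant region has proved harder. Charbonneau and Michelen \cite{CM} recently showed that at its threshold, the mean number of balls covering a point lies between $d/2$ and $5d$ for large $d$. Their lower bound comes from a second moment estimate for polygonal paths at a single scale. Ding, Gwynne and Zhuang \cite{DGZ} refined paths from scale to scale to show that thick points of log-correlated Gaussian fields percolate in high dimensions, and that the critical probability for fractal percolation on a grid tends to zero.

To obtain a sharp constant we use ideas from high-dimensional optimization. Moving by small steps, each chosen from a large subspace of favourable directions, is the method of Subag \cite{Subag}. Keeping the steps orthogonal to nearly tight constraints is familiar from Lovett and Meka \cite{LM}. Steering the projections of random vectors along a controlled diffusion underlies work on perceptron models by El Alaoui and Sellke \cite{ES}, Montanari and Zhou \cite{MZ}, and Huang, Sellke and Sun \cite{HSS}; our condition \eqref{e:budget} is a form of the budget constraint found in \cite{MZ,HSS}. Those papers construct a single point for one finite system of constraints. Here a whole continuum must avoid every ball at infinitely many scales, with the dimension held fixed.

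\section{Statement of results}

We write $\|\cdot\|$ for the Euclidean norm of a vector or the operator norm of a matrix, and $B(x,r)$ for the closed ball of radius $r$ centred at $x$. An \emph{unbounded path} is a continuous map $\gamma:[0,\infty)\to\R^d$ with $\|\gamma(t)\|\to\infty$ as $t\to\infty$. Topological dimension means Lebesgue covering dimension.

\subsection{Results on percolation thresholds}

Let $\lambda_p(d)$ be the supremum of those $\lambda$ for which $\cV_\lambda$ almost surely contains an unbounded path. For $1\le k<d$, let $\lambda^{(k)}(d)$ be the supremum of those $\lambda$ for which $\cV_\lambda$ almost surely has topological dimension at least $k$. A closed subset of $\R^d$ has positive topological dimension if and only if it is not totally disconnected, and topological dimension never exceeds Hausdorff dimension \cite{HW}. Hence
\begin{equation}\label{e:upper}
\lambda_p(d)\le\lambda_c(d)=\lambda^{(1)}(d),\qquad \lambda^{(k)}(d)\le d-k .
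\end{equation}

\begin{theo}[Percolation up to the coverage threshold]\label{t:main}
Let $\alpha\in(0,1)$ and $k\in\N$. For all large enough $d$ and all $\lambda\le\alpha d$, the set $\cV_\lambda$ almost surely contains an unbounded path, and a compact set of topological dimension at least $k$. Consequently
\begin{equation}\label{e:main}
\lim_{d\to\infty}\frac{\lambda_p(d)}d=\lim_{d\to\infty}\frac{\lambda_c(d)}d=\lim_{d\to\infty}\frac{\lambda^{(k)}(d)}d=1 .
\end{equation}
\end{theo}

Keeping only the balls of radius at least $\theta\in(0,1)$ gives an ordinary Boolean model, in which the mean number of balls covering a point is $\lambda\log(1/\theta)$. Let $\kappa(d,\theta)$ be the critical value of this mean for the existence of an unbounded vacant component.

\begin{coro}[Vacant percolation with power-law radii]\label{c:trunc}
We have
\[
\lim_{d\to\infty}\,\lim_{\theta\downarrow0}\,\frac{\kappa(d,\theta)}{d\log(1/\theta)}=1 .
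\]
\end{coro}

\begin{remk}\label{r:grid}
In fractal percolation on a grid, each cube is divided into $N^d$ subcubes, each retained with probability $p$. A nontrivial component can exist only if the limit sets of two different cubes of the same generation meet. The mean number of touching pairs of their descendants $m$ generations later is $O((p^2N^{d-1})^m)$. So one needs $p^2N^{d-1}\ge1$, as observed for $d=2$ in \cite{CCD}. This forces the Hausdorff dimension $d+\log_Np$ to be at least $(d+1)/2$.
\end{remk}

\begin{remk}
Allow all $R>0$ in \eqref{e:int} and erect a hemisphere over each ball. This gives the Poisson hyperplane tessellation of $(d+1)$-dimensional hyperbolic space, whose cells are all bounded when $\lambda\ge d$ (see \cite{BGR}). With positive probability no hemisphere with $R>1$ meets a given bounded subset of $\R^d\times[0,\infty)$. Hence, under the conditions of Theorem \ref{t:main}, with positive probability the ideal boundary of the cell containing a given point has topological dimension at least $k$.
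\end{remk}

\begin{remk}
We do not determine the order of $d-\lambda_c(d)$. Nor do we address the conjecture in \cite{CM} that for equal radii the vacant threshold divided by $d$ has a limit.
\end{remk}

\subsection{A deformation result}

We shall derive Theorem \ref{t:main} from the next result. It says that any curve or surface lying away from a very sparse exceptional set can be pushed off all the balls, once they are slightly shrunk. Let $\cV_\lambda^+$ be the vacant set obtained when each radius $R$ is replaced by $(1-d^{-2})R$, and put $\Lambda_0:=2d^{-11}\Z^d$.

\begin{theo}[Deformation into the vacant set]\label{t:def}
Let $\alpha\in(0,1)$ and $k\in\N$. For all large enough $d$, with $\lambda=\alpha d$, there is a random set $\cB_0\subset\Lambda_0$ with the following properties.
\begin{enumerate}
\item[(a)] For $z\in\Lambda_0$, the event $\{z\in\cB_0\}$ has probability at most $\exp(-d(\log d)^2/2)$, and is determined by the balls with centres in $B(z,2d^6)$.
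\item[(b)] Almost surely, for every $X\subset\R^k$ and every uniformly continuous map $\gamma_0:X\to\R^d$ whose values all lie within distance $2$ of $\Lambda_0\setminus\cB_0$, there is a continuous map $\gamma:X\to\cV_\lambda^+$ with $\sup_X\|\gamma-\gamma_0\|\le4d^2$.
\end{enumerate}
\end{theo}

\subsection{Strategy of proof}

We treat scale as time. A point $x$ moves by small steps while a scale parameter $r$ decreases to zero. For a ball $(y,R)$ define its \emph{clearance} $a$ and its \emph{normal} $g$ by
\begin{equation}\label{e:ag}
a:=\frac{\sqrt d\,(\|x-y\|^2+r^2-R^2)}{2Rr},\qquad g:=\frac{\sqrt d\,(x-y)}R .
\end{equation}
We aim to keep the clearances positive. If $u$ is a unit vector and $(x,r)$ is replaced by $(x+\sqrt\delta\,ru,\ r\sqrt{1-\delta})$, then the clearance becomes exactly
\begin{equation}\label{e:step}
a'=(a+\sqrt\delta\,g\cdot u)/\sqrt{1-\delta}.
\end{equation}
For a typical $u$, the quantity $(g\cdot u)^2$ is about 1 on average. Lemma \ref{l:sub} provides many directions for which it is instead about $\sigma(a)^2$ on average, for a prescribed function $\sigma$, as long as
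\begin{equation}\label{e:budget}
\sum_{\text{balls}}(1-\sigma(a))^2\le(1-\eps)d .
\end{equation}
Using these directions, the clearances evolve in aggregate like the diffusion with generator
\begin{equation}\label{e:gen}
\cL f(a):=\tfrac12\sigma(a)^2f''(a)+\tfrac12af'(a).
\end{equation}
We take $\sigma=0$ near zero, so that clearances stay positive. Large clearances have intensity about $\lambda\sqrt{2\pi}\,e^{a^2/2}$, and this determines the equilibrium intensity $\lambda\rho(a)$ of all clearances. In Lemma \ref{l:sigma} we choose $\sigma$ with $\int(1-\sigma)^2\rho<1+\eps$. Thus \eqref{e:budget} can be maintained for $\lambda$ almost as large as $d$.

The estimates needed for one step fail at a given location with probability only $e^{-\Omega(d\log^2d)}$. The locations where they fail are therefore so sparse that one further linear condition on $u$ lets us avoid them. Finally, there are enough usable directions for $u$ to be chosen continuously along a curve or surface.

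\section{Proof of results on percolation thresholds}

In this section we assume Theorem \ref{t:def}, which is proved in Section \ref{s:def}.

\begin{proof}[Proof of Theorem \ref{t:main}]
Put $t:=1-d^{-2}$. By the Mapping theorem \cite{LP}, $t^{-1}\cV^+_\lambda$ has the distribution of $\cV_{t^d\lambda}$. Now $t^d\to1$, the vacant set is stochastically decreasing in $\lambda$, and $\alpha$ is arbitrary. So it is enough to find the path and the compact set in $\cV^+_{\alpha d}$.

Tile $\R^2\times\{0\}^{d-2}$ by closed squares of side $6d^6$ with corners in $\Lambda_0$. Call a square \emph{clean} if it contains no point of $\cB_0$. Each square contains polynomially many points of $\Lambda_0$. By Theorem \ref{t:def}(a), the clean squares therefore form a 1-dependent site percolation process whose density tends to 1. By \cite{LSS}, for large $d$ there is almost surely an infinite self-avoiding path of clean squares. Let $\gamma_0$ run through their centres at unit speed. Then Theorem \ref{t:def}(b) gives an unbounded path in $\cV^+_{\alpha d}$.

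Similarly, tile $\R^k\times\{0\}^{d-k}$ by cubes of side $6d^6$. Almost surely some cube $X$ contains no point of $\cB_0$. Apply Theorem \ref{t:def}(b) with $\gamma_0$ the inclusion map. Suppose the compact set $\gamma(X)$ had topological dimension less than $k$. It would then have a finite closed cover by sets of diameter at most 1, with no point in more than $k$ of them. Their pre-images would cover $X$ and have diameter at most $1+8d^2$, so none would meet two opposite faces of $X$. This contradicts Lebesgue's covering theorem \cite{HW}, by which some point of $X$ lies in at least $k+1$ sets of any such cover.

Together with \eqref{e:upper}, this gives \eqref{e:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:trunc}]
The ratio $\kappa(d,\theta)/\log(1/\theta)$ is the critical value of $\lambda$ for the truncated model. It is monotone in $\theta$ and at least $\lambda_p(d)$. When $\lambda=d$, the cube $[0,3]^d$ is almost surely covered, and hence is covered by finitely many balls. So it is covered in the truncated model with probability tending to 1 as $\theta\downarrow0$. By \cite{LSS}, applied to a tiling by such cubes, there is no unbounded vacant component for small $\theta$. Thus the limit of the ratio lies in $[\lambda_p(d),d]$, and \eqref{e:main} applies.
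\end{proof}

\section{Proof of Theorem \ref{t:def}}\label{s:def}

\subsection{Preliminaries}

Fix $\alpha$ and $k$, put $\lambda=\alpha d$, and fix $\eps>0$ with $\alpha(1+\eps)<1-5\eps$. All statements below are for $d$ sufficiently large. The positive constants $c,C$ do not depend on $d$ and may change from line to line. Set
\[
\ell:=\log d,\qquad A:=d^{1/10},\qquad \delta:=d^{-4},\qquad w(a):=\frac{e^{-a^2/2}}{1+a^2}.
\]
We write $x\lesssim y$ to mean $x\le\ell^Cy$. Note that
\begin{equation}\label{e:w}
w(a')\le2w(a)\quad\text{if }0\le a\le2A\text{ and }|a'-a|\le1/d .
\end{equation}
The Hilbert--Schmidt norm is denoted $\|\cdot\|_\HS$. A vector or matrix is \emph{standard Gaussian} if its entries are independent standard normal variables. If $\zeta$ is a standard Gaussian vector and $\Theta$ is diagonal with $\|\Theta\|\le1$, then $\|\Theta\zeta\|^2$ has mean $\|\Theta\|_\HS^2$ and variance at most $2\|\Theta\|_\HS^2$, so
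\begin{equation}\label{e:chi}
\E[(\|\Theta\zeta\|-\|\Theta\|_\HS)^2]\le2 .
\end{equation}

\subsection{A one-dimensional diffusion}

The constant 1 in \eqref{e:main} comes from the following calculation. The function $\sigma_*$ in its proof is the rescaled volatility of the barycentre when Eldan's stochastic localization \cite{Eldan} is applied to Lebesgue measure on a half-line, although we do not use this fact.

\begin{lemm}[Choice of diffusion coefficient]\label{l:sigma}
There exist $\eta\in(0,1/2)$ and a smooth function $\sigma:\R\to[0,1]$, which is zero on $(-\infty,\eta]$, positive on $(\eta,\infty)$ and equal to $1$ on $[2/\eta,\infty)$, such that
\begin{equation}\label{e:rho}
\rho(a):=\frac{\sqrt{2\pi}}{\sigma(a)^2}\exp\Big(\frac{a^2}2-\int_a^\infty t\,(\sigma(t)^{-2}-1)\,dt\Big),\qquad a>\eta,
\end{equation}
satisfies $\int_\eta^\infty(1-\sigma)^2\rho\,da<1+\eps$. Moreover $q:=\sigma^2\rho$ satisfies $q'(a)=a\rho(a)$ and $q(\eta+)=0$.
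\end{lemm}

\begin{proof}
Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and let $\nu:=\phi/\Phi$. A normal variable with mean $m$ and variance 1, conditioned to be positive, has mean $\mu(m):=m+\nu(m)$ and variance $v(m):=1-\nu(m)\mu(m)\in(0,1)$. Differentiation gives
\[
\nu'=-\nu\mu,\qquad \mu'=v,\qquad v'=\nu\mu^2-\nu v,
\]
and $\mu$ is an increasing bijection from $\R$ to $(0,\infty)$. Define $\sigma_*$, $\rho_*$ and $q_*$ on $(0,\infty)$ by
\[
\sigma_*\circ\mu:=v,\qquad \rho_*\circ\mu:=\Phi^2/(\phi v),\qquad q_*:=\sigma_*^2\rho_* .
\]
We have
\[
(v\Phi^2/\phi)'=(v'+v(2\nu+m))\,\Phi^2/\phi=\mu\,\Phi^2/\phi ,
\]
so $q_*'(a)=a\rho_*(a)$. Also $q_*(a)e^{-a^2/2}\to\sqrt{2\pi}$ as $a\to\infty$. Hence $\sigma_*$ and $\rho_*$ are related by \eqref{e:rho} for all $a>0$, with a convergent integral. Since $(\nu\phi)'=-(2m\nu+\nu^2)\phi$,
\begin{equation}\label{e:one}
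\int_0^\infty(1-\sigma_*)^2\rho_*\,da=\int_\R\mu^2\phi\,dm=1+\int_\R(2m\nu+\nu^2)\phi\,dm=1 .
\end{equation}
As $\Phi^2/\phi$ is integrable at $-\infty$ and tends to zero there, we have $q_*(a)\le a\int_0^a\rho_*=o(a)$ as $a\downarrow0$.

Given $\eta$, choose $\sigma$ of the stated form with $\sigma=\sigma_*$ on $[2\eta,1/\eta]$ and $\sigma\ge\sigma_*$ on $[1/\eta,\infty)$. Then $q'=a\rho$ by \eqref{e:rho}, and $q(\eta+)=0$ because $\sigma^{-2}$ is not integrable at $\eta$. On $[2\eta,\infty)$ we have $q\le c_\eta q_*$, where
\[
c_\eta:=\exp\int_{1/\eta}^\infty t\,(\sigma_*(t)^{-2}-1)\,dt\longrightarrow1\quad\text{as }\eta\downarrow0 .
\]
Since $(1-\sigma)^2\rho=(\sigma^{-1}-1)^2q$, the interval $[2\eta,\infty)$ contributes at most $c_\eta$ to the required integral, by \eqref{e:one}. The interval $(\eta,2\eta)$ contributes at most $\int_\eta^{2\eta}q'(a)a^{-1}da\le c_\eta q_*(2\eta)/\eta$, which tends to zero. So any small enough $\eta$ will do.
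\end{proof}

Fix these $\eta$ and $\sigma$, and define $\cL$ by \eqref{e:gen}. The function $f_s(a)$ in the next lemma predicts the contribution to \eqref{e:budget}, after time $s$, of a ball whose present clearance is $a$. Primes denote derivatives in $a$.

\begin{lemm}[Test functions]\label{l:test}
There are constants $h,c_1>0$ with the following property. If $c_1\log\ell\le T\le2c_1\log\ell$, there is a smooth function $(s,a)\mapsto f_s(a)\ge0$ on $[0,T]\times\R$, vanishing unless $\eta/4\le a\le3A/4$, such that:
\begin{enumerate}
\item[(i)] $|\partial_s^j\partial_a^if_s(a)|\lesssim w(a)$ for $0\le i,j\le3$;
\item[(ii)] $|\partial_sf_s(a)-\cL f_s(a)|\lesssim d^{-1/5}w(a)$ for $a\ge\eta/2$;
\item[(iii)] $f_s(a)\ge(1-\sigma(a))^2$ for $s\le h$ and $a\ge\eta/3$;
\item[(iv)] $f_T\le\ell^{-3}$ and $\sqrt{2\pi}\int f_T(a)e^{a^2/2}\,da\le1+\eps$.
\end{enumerate}
\end{lemm}

\begin{proof}
Choose a smooth $\psi\ge0$ of compact support with $\psi>(1-\sigma)^2$ on $[\eta/3,2/\eta]$ and $\int_\eta^\infty\psi\rho<1+\eps$. Let $\psi_s(a)$ be the expected value of $\psi$ at time $s$ for the diffusion with generator $\cL$ started at $a$. We claim that
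\begin{equation}\label{e:deriv}
|\partial_s^j\partial_a^i\psi_s(a)|\le Ce^{Cs}\,w(a)/(1+a^2),\qquad a,s\ge0,\quad 0\le i,j\le3 .
\end{equation}

Let $w_0$ be smooth and positive, constant on $(-\infty,-1]$, and equal to $e^{-a^2/2}(1+a^2)^{-4}$ for $a\ge0$. The operator $F\mapsto w_0^{-1}\cL(w_0F)$ has diffusion coefficient $\sigma$, drift $a/2+\sigma^2w_0'/w_0$ and potential $\cL w_0/w_0$. For $a\ge2/\eta$ the potential equals $\frac12(\vartheta'+\vartheta(\vartheta+a))$ with $\vartheta:=-a-8a/(1+a^2)$, which is a bounded rational function. Thus the potential is bounded, and all derivatives of positive order of all three coefficients are bounded. Under these conditions the Feynman--Kac formula with initial value $\psi/w_0$ gives a classical solution $F_s$ of the backward equation, with $\sup_a|\partial_a^iF_s|\le C_ie^{C_is}$ for each $i$. This follows by differentiating the stochastic flow, and needs no ellipticity; see \cite[Chapter V]{Krylov}. By It\^o's formula $\psi_s=w_0F_s$, which gives \eqref{e:deriv} for $j=0$. For other $j$, replace $\psi$ by $\cL^j\psi$.

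Set $f_s:=\chi\psi_s$. Here $\chi:\R\to[0,1]$ is smooth, equal to 1 on $[\eta/3,A/2]$, supported in $[\eta/4,3A/4]$, and has $|\chi^{(i)}(a)|\le Ca^{-i}$ on its support for $i\le3$. Since $e^{CT}\lesssim1$, (i) follows from \eqref{e:deriv}. The left side of (ii) is zero for $\eta/2\le a\le A/2$, and is at most $C(|\psi_s|+|\psi_s'|)\lesssim A^{-2}w(a)$ for larger $a$. Part (iii) holds for small $h$ by continuity.

For (iv), let $V(a):=1/(6+a^2)$. Then
\[
\cL V=\sigma^2(3a^2-6)V^3-a^2V^2\le-\tfrac12a^2V^2\le-cV\quad\text{on }[\eta/4,\infty).
\]
The diffusion cannot leave this interval, since it increases deterministically on $(0,\eta)$. As $\psi\le CV$, we get $\psi_s\le Ce^{-cs}$ there. So $f_T\le\ell^{-3}$ if $c_1$ is large enough. Finally $\rho\,\cL\psi_s=\frac12(q\psi_s')'$, and $q\psi_s'$ tends to zero at $\eta$ and at infinity, by Lemma \ref{l:sigma} and \eqref{e:deriv}. Hence $\int_\eta^\infty\psi_s\rho$ does not depend on $s$. Since $\rho(a)=\sqrt{2\pi}e^{a^2/2}$ for $a\ge2/\eta$,
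\[
\sqrt{2\pi}\int f_T(a)e^{a^2/2}\,da\le\int_\eta^\infty\psi\rho\,da+C\ell^{-3}\le1+\eps .\qedhere
\]
\end{proof}

\subsection{Directions with prescribed projections}

The first lemma here uses successive Gaussian conditioning, in the manner of Bolthausen \cite{Bolt}. It is important that the bound does not depend on the number of rows.

\begin{lemm}[Damping the rows of a Gaussian matrix]\label{l:gauss}
Let $G$ be a standard Gaussian $M\times n$ matrix. Let $\Sigma$ be diagonal with entries $\sigma_1,\dots,\sigma_M\in[0,1]$, and put $\Delta:=\sum_j(1-\sigma_j)^2$. Suppose $K\in\N$ and $n\ge\Delta+K^2+1$. Then on an extended probability space there are a random $n\times K$ matrix $U$ with orthonormal columns, and a standard Gaussian $M\times K$ matrix $Z$, such that
\[
\E\|GU-\Sigma Z\|_\HS^2\le C(\Delta+K^4),
\]
where $C$ is an absolute constant.
\end{lemm}

\begin{proof}
By deleting columns, and adding rows with $\sigma_j=1$, we may assume that $n=\lceil\Delta\rceil+K^2$ and $M\ge K^2$. Put $\Theta:=\Sigma-I$. We construct orthonormal vectors $e_1,\dots,e_{K^2}\in\R^n$ and $v_1,\dots,v_{K^2-1}\in\R^M$, starting from a fixed $e_1$. Let $P_i$ and $Q_i$ be the orthogonal projections onto $\{v_l:l<i\}^\perp$ and $\{e_l:l<i\}^\perp$.

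At the start of stage $i$ we know $e_i$, and we have revealed $Ge_l$ and $G^\top v_l$ for $l<i$. Conditionally on the past, $P_iGQ_i$ is then a standard Gaussian map from the range of $Q_i$ to that of $P_i$. Reveal $Ge_i$. Add to $P_iGe_i$ an independent standard Gaussian vector in the kernel of $P_i$, and call the result $\zeta_i$. This vector is standard Gaussian in $\R^M$ and independent of the past.

If $i<K^2$, choose a unit vector $v_i$ in the range of $P_i$ with $P_i\Theta\zeta_i=\|P_i\Theta\zeta_i\|v_i$. Reveal $G^\top v_i$, and define $t_i>0$ and the unit vector $e_{i+1}$ by $Q_{i+1}G^\top v_i=t_ie_{i+1}$. Then $t_i^2$ is chi-squared with $n-i$ degrees of freedom, and the conditional Gaussian property holds for stage $i+1$.

Since $G^\top v_l$ lies in the span of $e_1,\dots,e_{l+1}$, we have $Ge_i=P_i\zeta_i+t_{i-1}v_{i-1}$, with no second term if $i=1$. Also
\[
\|t_iv_i-\Theta\zeta_i\|\le|t_i-\sqrt\Delta|+\big|\|\Theta\zeta_i\|-\sqrt\Delta\big|+2\|(I-P_i)\Theta\zeta_i\| .
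\]
Now $|n-i-\Delta|\le K^2$, and $I-P_i$ has rank less than $K^2$ and is independent of $\zeta_i$. Using \eqref{e:chi} and setting $\zeta_0:=0$, we obtain
\[
Ge_i=\zeta_i+\Theta\zeta_{i-1}+\xi_i,\qquad\text{with }\E\|\xi_i\|^2\le CK^2 .
\]
For $p=0,K,\dots,K^2-K$, take $K^{-1/2}\sum_{i=p+1}^{p+K}e_i$ as a column of $U$ and $K^{-1/2}\sum_{i=p+1}^{p+K}\zeta_i$ as the corresponding column of $Z$. That column of $GU-\Sigma Z$ equals
\[
K^{-1/2}\Big(\Theta(\zeta_p-\zeta_{p+K})+\sum_{i=p+1}^{p+K}\xi_i\Big),
\]
whose mean squared norm is at most $4\Delta/K+CK^3$. Summing over the $K$ columns gives the result.
\end{proof}

Next we turn this estimate in mean into one that fails with probability much smaller than $d^{-Cd}$.

\begin{lemm}[A subspace of usable directions]\label{l:sub}
Let $g_1,\dots,g_M$ be independent rotation-invariant random vectors in $\R^d$ with nonrandom lengths $\|g_j\|\le2\sqrt d$. Let $\sigma_j,w_j\in[0,1]$ and $c_{ij}\in[-w_j,w_j]$ be nonrandom, for $1\le j\le M$ and $1\le i\le J$, where $J\le\ell$. Suppose that
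\[
\sum_j(1-\sigma_j)^2\le(1-\eps)d,\qquad \sum_jw_j\big(1+(\|g_j\|-\sqrt d)^2\big)\le d\ell^4 .
\]
Then with probability at least $1-e^{-d\ell^2}$ there is a subspace $E\subset\R^d$ of dimension at least $d^{1/5}$, orthogonal to every $g_j$ with $\sigma_j=0$, such that
\begin{equation}\label{e:sub}
\Big|\sum_jc_{ij}\big((g_j\cdot u)^2-\sigma_j^2\big)\Big|\le d^{8/9}
\end{equation}
for all $i$ and all unit vectors $u\in E$.
\end{lemm}

\begin{proof}
Condition on the $g_j$ with $\sigma_j=0$, and let $E_0$ be their orthogonal complement. These indices contribute nothing to \eqref{e:sub} for $u\in E_0$, and we discard them. Each contributed 1 to $\sum_j(1-\sigma_j)^2$. So if $\Delta$ and $\Sigma$ are defined from the remaining indices, then $\dim E_0\ge\Delta+\eps d$.

Let $K:=\lfloor d^{1/4}\rfloor$ and $c_{0j}:=w_j$. Let $\Gamma$ be the matrix with rows $g_j$, and let $W$ be diagonal with entries $\sqrt{w_j}$. Let $\cY$ be the nonrandom set of matrices $Y$ with $K$ columns such that
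\[
\Big|\sum_jc_{ij}\big((Yv)_j^2-\sigma_j^2\big)\Big|\le d^{7/8}\quad\text{for }0\le i\le J\text{ and all unit }v\in\R^K .
\]
If $Z$ is standard Gaussian with rows $Z_j\in\R^K$, then for each $i$,
\[
\E\Big\|\sum_jc_{ij}\sigma_j^2(Z_jZ_j^\top-I)\Big\|_\HS^2\le2K^2\sum_jw_j\lesssim d^{3/2}.
\]
Hence $\Pr[\Sigma Z\in\cY]\to1$ by Markov's inequality. Define
\[
\Psi(\Gamma):=\inf\|W(\Gamma U-Y)\|_\HS ,
\]
where the infimum is over $Y\in\cY$ and over $d\times K$ matrices $U$ with orthonormal columns in $E_0$.

Couple $\Gamma$ with a standard Gaussian matrix $G$ whose rows have the same directions. By \eqref{e:chi}, $\E\|W(\Gamma-G)\|_\HS^2\le4d\ell^4$. Applying Lemma \ref{l:gauss} to the restriction of $G$ to $E_0$, we find that $\Psi(\Gamma)$ has median at most $C\ell^2\sqrt d$.

The function $\Psi$ is 1-Lipschitz for $\|\cdot\|_\HS$. The law of $\Gamma$ is a product of uniform measures on spheres of radius at most $2\sqrt d$, so it satisfies a logarithmic Sobolev inequality with an absolute constant. Therefore $\Psi(\Gamma)$ exceeds its median by $t$ with probability at most $Ce^{-ct^2}$; see \cite[Chapter 5]{Ledoux}. Take $t=\ell^2\sqrt d$. With the required probability there are then $U$ and $Y$ as above with $\|W(\Gamma U-Y)\|_\HS^2\lesssim d$.

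By the singular value decomposition, $\R^K$ has a subspace of dimension at least $K/2$ whose unit vectors $v$ satisfy $\|W(\Gamma U-Y)v\|\lesssim d^{3/8}$. Also $\|WYv\|\lesssim d^{1/2}$, by the case $i=0$ of the definition of $\cY$. The Cauchy--Schwarz inequality gives
\[
\sum_jw_j\big|(\Gamma Uv)_j^2-(Yv)_j^2\big|\lesssim d^{7/8}.
\]
So we can take $E$ to be the image of this subspace under $U$.
\end{proof}

\subsection{Regular locations}

For integers $n\ge0$ set
\[
r_n:=2(1-\delta)^{n/2},\qquad \Po^{(n)}:=\{(y,R)\in\Po_\lambda:R\le d^5r_n\}.
\]
These are the balls we monitor at time $n$. For $\by=(y,R)$, let $a_n(\by,x)$ and $g(\by,x)$ be given by \eqref{e:ag} with $r=r_n$. We omit the arguments when they are clear. With $b:=\sqrt d\,r_n/R$ we have the identity
\begin{equation}\label{e:g}
\|g\|^2=d+a^2-(b-a)^2 .
\end{equation}
In particular, if $|a|\le A$ then $\|g\|\le2\sqrt d$ and $b\le2\sqrt d$. Moving $x$ by $r_nv$ changes $a$ by $g\cdot v+b\|v\|^2/2$ and changes $g$ by $bv$. Therefore, if $\|x-z\|\le d^{-10}r_n$ and either $a_n(\by,x)$ or $a_n(\by,z)$ lies in $[0,A]$, then
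\begin{equation}\label{e:near}
|a_n(\by,x)-a_n(\by,z)|\le d^{-9},\qquad\|g(\by,x)-g(\by,z)\|\le d^{-9}.
\end{equation}

Let $h_d:=\delta\lfloor h/\delta\rfloor$. Fix a multiple $T$ of $h_d$ in $[c_1\log\ell,2c_1\log\ell]$, and take $f_s$ from Lemma \ref{l:test}. Define
\[
\cS_n:=\{s\in[0,T]:s+n\delta\in h_d\Z\}.
\]
This set has at most $\ell$ elements, one of which is at most $h$. If $s\in\cS_{n+1}\setminus\{T\}$, then $s+\delta\in\cS_n$. With sums over $\by\in\Po^{(n)}$, and with $a=a_n(\by,x)$ and $g=g(\by,x)$, put
\begin{gather*}
S_{n,s}(x):=\sum f_s(a),\qquad D_{n,s}(x):=\sum f_s'(a)\,g,\\
H_{n,s}(x):=\sum f_s''(a)\big(gg^\top-\sigma(a)^2I\big).
\end{gather*}
Only balls in $I_n(x):=\{\by\in\Po^{(n)}:0\le a_n(\by,x)\le A\}$ contribute. These have $R\ge r_n/2$ and $\|x-y\|\le2R$, so almost surely all the sums are finite.

We say that $z\in\R^d$ is \emph{$n$-regular} if the following hold, with $a$ and $g$ evaluated at $z$.
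\begin{enumerate}
\item[(R1)] $\sum_{I_n(z)}w(a)\big(1+(\|g\|-\sqrt d)^2\big)\le d\ell^4$.
\item[(R2)] $S_{n,T}(z)\le(1-4\eps)d$.
\item[(R3)] If $\sum_{I_n(z)}(1-\sigma(a))^2\le(1-\eps)d$, then there is a subspace $E$ of dimension at least $d^{1/5}$, orthogonal to $g$ for every ball of $I_n(z)$ with $a\le\eta$, such that $|u^\top H_{n,s}(z)u|\le d^{9/10}$ for all $s\in\cS_n$ and all unit $u\in E$.
\end{enumerate}
If $z$ is $n$-regular and $\|x-z\|\le d^{-10}r_n$, then (R1), \eqref{e:w}, \eqref{e:near} and Lemma \ref{l:test}(i) give, for all $s\in[0,T]$,
\begin{equation}\label{e:lip}
|S_{n,s}(x)-S_{n,s}(z)|+\|D_{n,s}(x)-D_{n,s}(z)\|+\|H_{n,s}(x)-H_{n,s}(z)\|\le d^{-6}.
\end{equation}

\begin{lemm}[Probability of regularity]\label{l:reg}
For each $n$ and $z$, the event that $z$ is not $n$-regular has probability at most $3e^{-d\ell^2}$, and is determined by the balls with centres in $B(z,2d^5r_n)$.
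\end{lemm}

\begin{proof}
The second assertion holds because $\|z-y\|\le2R$ on $I_n(z)$. For the first, put $t:=\|z-y\|$. The pairs $(t,R)$ have intensity $\lambda d\cdot t^{d-1}R^{-d-1}$, and the map $(t,R)\mapsto(a,b)$ has Jacobian of absolute value $d\cdot tR^{-3}$. Put $\beta:=b-a$. By \eqref{e:g}, the pairs $(a,\beta)$ arising from $\Po^{(n)}$ form a Poisson process with intensity at most
\begin{equation}\label{e:ab}
\lambda\Big(\frac tR\Big)^{d-2}=\lambda\Big(1+\frac{a^2-\beta^2}d\Big)_+^{(d-2)/2}\le\lambda\exp\Big(\frac{a^2}2-\Big(1-\frac2d\Big)\frac{\beta^2}2\Big).
\end{equation}
Given these pairs, the normals have determined lengths and independent uniform directions.

For $0\le a\le A$, \eqref{e:g} gives $(\|g\|-\sqrt d)^2\le1+\beta^2$. Let $\Xi$ be the sum in (R1). Use the exponential formula for Poisson processes, and the inequality $e^{wx}-1\le we^x$ for $w\in[0,1]$. This gives
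\[
\log\E[e^{\Xi/4}]\le\lambda\int_0^\infty\frac{da}{1+a^2}\int_\R e^{(2+\beta^2)/4-(1-2/d)\beta^2/2}\,d\beta\le Cd .
\]
So (R1) fails with probability at most $e^{-d\ell^2}$.

By \eqref{e:ab} and Lemma \ref{l:test}(iv),
\[
\E[S_{n,T}(z)]\le\alpha d(1+\eps)(1-2/d)^{-1/2}\le(1-5\eps)d .
\]
Since $f_T\le\ell^{-3}$, we have $\exp(\ell^{5/2}f_T)-1\le(1+o(1))\ell^{5/2}f_T$ uniformly. Hence (R2) fails with probability at most $\exp(-(\eps-o(1))d\ell^{5/2})\le e^{-d\ell^2}$.

Finally, condition on pairs $(a,\beta)$ for which (R1) and the hypothesis of (R3) hold. Apply Lemma \ref{l:sub} to the balls of $I_n(z)$, with $\sigma_j=\sigma(a_j)$, $w_j=w(a_j)$ and $c_{ij}=\ell^{-C}f''_{s_i}(a_j)$, where $s_i$ runs through $\cS_n$. As $\ell^Cd^{8/9}\le d^{9/10}$, the conditional probability that (R3) fails is at most $e^{-d\ell^2}$.
\end{proof}

\subsection{One step of the deformation}

The arguments in this subsection are deterministic. We say that $x$ is \emph{$n$-safe} if
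\begin{enumerate}
\item[(S1)] $a_n(\by,x)\ge\eta/2$ for all $\by\in\Po^{(n)}$;
\item[(S2)] $S_{n,s}(x)\le(1-3\eps)d+(T-s)d^{19/20}$ for all $s\in\cS_n\setminus\{T\}$.
\end{enumerate}
We say that a unit vector $u$ is \emph{$n$-admissible at $x$} if
\begin{enumerate}
\item[(A1)] $|g(\by,x)\cdot u|\le d^{-3}$ for all $\by\in\Po^{(n)}$ with $a_n(\by,x)\le3\eta/4$;
\item[(A2)] $|D_{n,s}(x)\cdot u|\le d^{-3}$ and $|u^\top H_{n,s}(x)u|\le2d^{9/10}$ for all $s\in\cS_n$.
\end{enumerate}
Each prediction in (S2) starts from the bound (R2) and is followed only for time $T$. This is why errors do not accumulate over infinitely many scales.

\begin{lemm}[Admissible steps preserve safety]\label{l:step}
Suppose $x$ is $n$-safe and lies within distance $d^{-10}r_n$ of an $n$-regular point $z$. Then the hypothesis of {\rm(R3)} holds at $z$. Moreover, if $u$ is $n$-admissible at $x$, then $x':=x+\sqrt\delta\,r_nu$ is $(n+1)$-safe.
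\end{lemm}

\begin{proof}
By (S1) and \eqref{e:near}, every ball of $I_n(z)$ has clearance at least $\eta/3$ at $z$. Take $s\in\cS_n\cap[0,h]$. By Lemma \ref{l:test}(iii), \eqref{e:lip} and (S2), the sum in the hypothesis of (R3) is at most $S_{n,s}(z)\le S_{n,s}(x)+1\le(1-\eps)d$. This proves the first assertion.

For $\by\in\Po^{(n)}$, let $a$ and $g$ be evaluated at $x$, and let $a':=a_{n+1}(\by,x')$, so that \eqref{e:step} holds. If $a\le3\eta/4$, then (A1) gives $a'\ge(a-\delta/d)(1+\delta/2)\ge a$. Otherwise \eqref{e:g} gives
\begin{equation}\label{e:drop}
a'\ge a-d^{-2}(\sqrt d+a)\ge\eta/2 .
\end{equation}
As $\Po^{(n+1)}\subset\Po^{(n)}$, this proves (S1) at time $n+1$.

Now let $s\in\cS_{n+1}\setminus\{T\}$ and $t:=s+\delta\in\cS_n$. A ball of $\Po^{(n)}\setminus I_n(z)$ has $a>A-1$ by (S1) and \eqref{e:near}, so $a'>3A/4$ by \eqref{e:drop}. Such a ball contributes to none of the sums below. For a ball of $I_n(z)$,
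\[
a'-a=\sqrt\delta\,g\cdot u+\delta a/2+O(\delta^{3/2}\sqrt d),\qquad|a'-a|^3=O(\delta d^{-1/2}).
\]
By Taylor expansion about $(t,a)$, using \eqref{e:w} and Lemma \ref{l:test}(i),
\begin{align*}
f_s(a')={}&f_t(a)+\sqrt\delta\,f_t'(a)\,g\cdot u+\tfrac\delta2f_t''(a)\big((g\cdot u)^2-\sigma(a)^2\big)\\
&+\delta\big(\cL f_t(a)-\partial_tf_t(a)\big)+\xi ,
\end{align*}
where $|\xi|\lesssim\delta d^{-1/2}w(a)$. Sum over the balls, recalling that $f_s\ge0$. By (A2), Lemma \ref{l:test}(ii) and (R1),
\[
S_{n+1,s}(x')\le S_{n,t}(x)+\delta\big(d^{-1}+d^{9/10}+\ell^Cd^{4/5}\big)\le S_{n,t}(x)+\delta d^{19/20}.
\]
Also $S_{n,t}(x)\le(1-3\eps)d+(T-t)d^{19/20}$. This is (S2) if $t<T$, and follows from (R2) and \eqref{e:lip} if $t=T$. Hence (S2) holds at time $n+1$.
\end{proof}

The next lemma chooses admissible directions continuously. Its final condition will be used to steer away from irregular locations.

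\begin{lemm}[Continuous choice of direction]\label{l:select}
Let $X\subset\R^k$, let $\gamma:X\to\R^d$ be uniformly continuous, and let $\cC\subset\R^d$ and $\bar r\ge r_n$. Suppose that each point $\gamma(p)$ is $n$-safe, lies within $d^{-10}r_n/2$ of an $n$-regular point, and lies within $3\bar r$ of at most one point of $\cC$. Then there is a uniformly continuous map $u:X\to\R^d$ such that for each $p$, the vector $u(p)$ is $n$-admissible at $\gamma(p)$, and
\begin{equation}\label{e:steer}
|u(p)\cdot(\gamma(p)-y)|\le d^{-9}r_n\quad\text{for all }y\in\cC\cap B(\gamma(p),2\bar r).
\end{equation}
\end{lemm}

\begin{proof}
Let $\chi(p):=\prod_{i=1}^k\cos(\pi p_i/2)$ on $(-1,1)^k$, and $\chi:=0$ elsewhere. For $\tau>0$ and $v\in\Z^k$, put $\chi_v(p):=\chi(p/\tau-v)$, so that $\sum_v\chi_v^2=1$. Let $X_v:=\{p\in X:\chi_v(p)\ne0\}$. Choose $\tau$ so small that each $\gamma(X_v)$ has diameter at most $d^{-10}r_n/2$.

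For each nonempty $X_v$, choose an $n$-regular point $z_v$ within $d^{-10}r_n$ of every point of $\gamma(X_v)$. By Lemma \ref{l:step}, (R3) provides a subspace $E_v$. Enumerate these indices $v$, and successively choose unit vectors $u_v\in E_v$ orthogonal to all of the following:
\begin{itemize}
\item $D_{n,s}(z_v)$, for $s\in\cS_n$;
\item $u_{v'}$ and $H_{n,s}(z_v)u_{v'}$, for $s\in\cS_n$ and each earlier $v'$ with $X_{v'}\cap X_v\ne\emptyset$;
\item $z_v-y$, for each $y\in\cC$ within $2\bar r$ of a point of $\gamma(X_v)$.
\end{itemize}
There is at most one such $y$. So there are at most $(3^k+1)(\ell+1)<d^{1/5}$ conditions, and the choice is possible.

Set $u:=\sum_v\chi_vu_v$, which is Lipschitz. Fix $p\in X$ and put $x:=\gamma(p)$. At most $2^k$ of the $\chi_v(p)$ are nonzero, and the corresponding $u_v$ are orthonormal, so $\|u(p)\|=1$. For these $v$, \eqref{e:near} and (R3) give $|g(\by,x)\cdot u_v|\le d^{-9}$ for each ball in (A1). For distinct such $v,v'$ and for $s\in\cS_n$, \eqref{e:lip} gives
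\[
|D_{n,s}(x)\cdot u_v|\le d^{-6},\quad|u_v^\top H_{n,s}(x)u_{v'}|\le d^{-6},\quad|u_v^\top H_{n,s}(x)u_v|\le d^{9/10}+d^{-6}.
\]
Finally $|u_v\cdot(x-y)|\le d^{-10}r_n$ for $y$ as in \eqref{e:steer}. Summing these bounds yields (A1), (A2) and \eqref{e:steer}.
\end{proof}

\subsection{Completing the proof of Theorem \ref{t:def}}

Irregular locations occur at arbitrarily small scales, so we must avoid them in advance. We use a recursion of the kind applied to fractal percolation in \cite{CCD}. Set
\[
N:=\lceil20\ell/\delta\rceil,\qquad\bar r_i:=r_{iN},\qquad\Lambda_n:=d^{-11}r_n\Z^d .
\]
Then $d^{-11}\le\bar r_{i+1}/\bar r_i\le d^{-10}$, and every point of $\R^d$ lies within $d^{-10}r_n/2$ of $\Lambda_n$.

Define sets $\cB_{i,t}\subset\Lambda_{iN}$ for integers $i,t\ge0$ as follows. Let $\cB_{i,0}:=\emptyset$. A point $z\in\Lambda_{iN}$ belongs to $\cB_{i,t+1}$ if the ball $B(z,d^3\bar r_i)$ contains either
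\begin{enumerate}
\item[(B1)] a point of $\Lambda_n$ that is not $n$-regular, for some $n\in[iN,(i+1)N)$; or
\item[(B2)] two points of $\cB_{i+1,t}$ that are more than $d^7\bar r_{i+1}$ apart.
\end{enumerate}
These sets increase with $t$, and we put $\cB_i:=\bigcup_t\cB_{i,t}$. If $z\in\Lambda_{iN}\setminus\cB_i$, then (B1) fails, and so does (B2) with $\cB_{i+1}$ in place of $\cB_{i+1,t}$.

\begin{proof}[Proof of Theorem \ref{t:def}]
(a) Put $p_d:=e^{-d\ell^2/2}$. We show by induction on $t$ that for all $i$ and $z$, the event $\{z\in\cB_{i,t}\}$ has probability at most $p_d$ and is determined by the balls centred in $B(z,d^6\bar r_i)$. The second property follows from Lemma \ref{l:reg} and the inequality $d^3+2d^5\le d^6$. It implies that the events for two given points as in (B2) are independent. For $iN\le n\le(i+1)N$, the ball $B(z,d^3\bar r_i)$ contains at most $d^{26d}$ points of $\Lambda_n$. Hence
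\[
\Pr[z\in\cB_{i,t+1}]\le3Nd^{26d}e^{-d\ell^2}+d^{52d}p_d^2\le p_d ,
\]
which completes the induction. Now take $i=0$ and let $t\to\infty$.

(b) We construct uniformly continuous maps $\gamma_{n+1}=\gamma_n+\sqrt\delta\,r_nu_n$, where each $u_n$ takes unit vector values. The total displacement after time $n$ is then at most
\begin{equation}\label{e:disp}
\sum_{m\ge n}\sqrt\delta\,r_m\le2d^2r_n .
\end{equation}
We maintain two properties for every $p\in X$. First, $\gamma_n(p)$ is $n$-safe. Second, $\gamma_{iN}(p)$ lies within $\bar r_i$ of some point $z_i(p)\in\Lambda_{iN}\setminus\cB_i$. At time zero the second property is assumed. The first holds because $r_0=2$ and $R\le1$, so every clearance is at least $3\sqrt d/4>A$.

Suppose both properties hold at time $iN$. Let $\cC$ be a maximal subset of $\cB_{i+1}$ whose points are more than $d^7\bar r_{i+1}$ apart. Each ball $B(z_i(p),d^3\bar r_i)$ contains at most one point of $\cC$. For $iN\le n<(i+1)N$, \eqref{e:disp} keeps $\gamma_n(p)$ in $B(z_i(p),3d^2\bar r_i)$, so its nearest point of $\Lambda_n$ is $n$-regular. We can therefore take $u_n$ from Lemma \ref{l:select} with $\bar r=\bar r_i$. By Lemma \ref{l:step}, the first property persists up to time $(i+1)N$.

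For the second property, fix $p\in X$ and $y\in\cC$, and put $\xi_n:=\|\gamma_n(p)-y\|^2+r_n^2$. Then $\xi_{iN}\ge\bar r_i^2$, and
\[
\xi_{n+1}=\xi_n+2\sqrt\delta\,r_n\,u_n(p)\cdot(\gamma_n(p)-y).
\]
If $\|\gamma_n(p)-y\|\le2\bar r_i$, then $\xi_{n+1}\ge\xi_n-d^{-10}\bar r_i^2$ by \eqref{e:steer}. Otherwise $\xi_{n+1}\ge\bar r_i^2$. Thus $\xi_{(i+1)N}\ge(1-Nd^{-10})\bar r_i^2$, and so $\|\gamma_{(i+1)N}(p)-y\|\ge\bar r_i/2$. By maximality, every point of $\cB_{i+1}$ is within $d^{-3}\bar r_i$ of $\cC$. Hence the point of $\Lambda_{(i+1)N}$ nearest to $\gamma_{(i+1)N}(p)$ is not in $\cB_{i+1}$. This completes the construction.

By \eqref{e:disp}, the maps $\gamma_n$ converge uniformly to a continuous map $\gamma$ with $\sup_X\|\gamma-\gamma_0\|\le4d^2$. Let $p\in X$ and $(y,R)\in\Po_\lambda$, and let $n$ be the last time at which $(y,R)\in\Po^{(n)}$. Then $r_n\le2d^{-5}R$. By (S1) we have $\|\gamma_n(p)-y\|^2\ge R^2-r_n^2$, so by \eqref{e:disp},
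\[
\|\gamma(p)-y\|\ge R-r_n-2d^2r_n\ge(1-6d^{-3})R\ge(1-d^{-2})R .
\]
Therefore $\gamma(X)\subset\cV_\lambda^+$.
\end{proof}

\end{document}
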